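\documentclass[12pt]{amsart}
\usepackage[letterpaper,hmargin=1.2in,vmargin=1.3in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\SB}{\operatorname{SB}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\Z}{\mathbb{Z}}

\title[Torsion in the gamma filtration]{The order of the torsion in the gamma filtration of Severi-Brauer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a central simple algebra of prime power degree, we give exact formulas for the order and the number of cyclic factors of the torsion subgroup in every quotient of the gamma filtration of its Severi-Brauer variety. Their terms are quotients of the gamma filtration with finite coefficients for algebras of smaller index, and we evaluate these terms in a wide range. This sharpens a lower bound of Baek. As an application, we locate torsion in the Chow groups of generic varieties and obtain the optimal upper bound for the torsion in small codimension.
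\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a central simple algebra of $p$-power degree and index $p^{n}$, and let $X=\SB(A)$ be its Severi-Brauer variety. The quotients $\Gamma^{d/d+1}(X)$ of the gamma filtration on $K_{0}(X)$ are determined by the numbers $\ind(A^{\otimes p^{k}})=p^{\alpha(k)}$. Their torsion comes from the places $k_{1}<\dots<k_{m}$ at which $\alpha$ drops by at least $2$. These places define the \emph{reduced sequence} of $A$, of length $m$. Karpenko \cite{Kar98} bounded the torsion from below for $d=2$. Baek \cite[Theorem 2.5]{Baek} extended the bound to a range of degrees below $p^{n-k_{1}}$ by constructing one torsion element for each $k_{i}$, and he showed that the bound is attained in certain cases with $m=1$.

The case $m=1$ has been studied further since then. Karpenko \cite{Kar17} described the Chow ring of $X$ for the generic algebra of given degree and exponent by identifying it with the graded Grothendieck ring. The identification was extended to the other reduced sequences of length one by Karpenko and Mackall \cite{KM}. Allowing longer sequences, Mackall studied codimension $2$ \cite{Mac3}, proved that the gamma filtration has no torsion in low dimensions \cite{Mac1}, and used filtrations with coefficients to find torsion for generic algebras of index dividing $32$ \cite{Mac2}.

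Here we replace Baek's inequality by an equality, valid for every $A$ and every $0<d<p^{n}$. The other degrees follow by periodicity. Let $e_{1}>\dots>e_{r}$ be the positions of the nonzero digits of $d$ in base $p$. We prove in Theorem \ref{main} that
\[
|\Gamma^{d/d+1}(X)_{\tors}|=p^{w(d)+v(d)-n}\prod_{i=1}^{m}\prod_{j=1}^{r}|G_{ij}|,
\]
and we also count the cyclic factors. In this formula $v$ is the $p$-adic valuation, $w(d)$ is an explicit minimum, and $G_{ij}$ is a quotient of the gamma filtration with finite coefficients for an algebra of index at most $p^{e_{j}}$.

We then study the groups $G_{ij}$. This gives an explicit lower bound in which the contributions of the pairs $(i,j)$ add up, and Baek's bound already follows from a single pair $(i,1)$. It also gives the group $\Gamma^{d/d+1}(X)$ by generators and relations for arbitrary $m$ in many degrees, including all $d\leq p^{2}$ and all $d=\delta p^{e}$ with $0<\delta<p$. In the latter degrees,
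\begin{equation}\label{onedigit}
\log_{p}|\Gamma^{d/d+1}(X)_{\tors}|=\min_{k}\big(dk+\max\{\alpha(k),e\}\big)-\min_{k}\big(k+\max\{\alpha(k),e\}\big).
\end{equation}
For every $A$ and every $d\not\equiv 1 \pmod p$, we decide from the digits of $d$ whether there is torsion. We do not have a closed expression for $|G_{ij}|$ in all cases. The remaining ones, described in Remark \ref{remaining}, require $m\geq 2$, $d>p^{4}$ and $\ind(A)/\exp(A)\geq p^{5}$.

As in \cite{Kar17}, \cite{KM} and \cite{Mac3}, we work modulo the classes that come from the tautological bundle. We prove an upper bound in each degree and then show that it is attained by summing over all degrees. This last step is a variant of Karpenko's counting formula \cite[Proposition 2]{Kar95}, which is used in a similar way in \cite[Corollary 2.7]{Baek}.

Section \ref{secmain} contains the main theorem. In Section \ref{seccoeff} we compute with finite coefficients and derive the explicit statements (Corollaries \ref{lower}, \ref{closed} and \ref{nonzero}). The applications to Chow groups are in Section \ref{secchow}.

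Throughout, $R=\Z_{(p)}$, $v(0)=\infty$, and $a_{+}=\max\{a,0\}$. The length of a finite $R$-module $M$ is $\ell(M)=\log_{p}|M|$. In $R[x]$ we put $y=x-1$ and $z_{k}=x^{p^{k}}-1$, and we write $(y^{d})$ for $y^{d}R[x]$. The derivative of $g$ is $g'$, and $\psi$ is the endomorphism $x\mapsto x^{p}$.

\section{Torsion in the quotients of the gamma filtration}\label{secmain}

We first describe the gamma filtration by polynomials. A \emph{$p$-sequence} is a sequence $\alpha=(\alpha(k))_{k\geq 0}$ of nonnegative integers with $\alpha(k+1)\leq(\alpha(k)-1)_{+}$. The sequence attached to $A$ is of this kind. Set $\alpha(\infty)=0$ and $n=\alpha(0)$, and let $s$ be the least $k$ with $\alpha(k)=0$, so that $\exp(A)=p^{s}$. Let $k_{1}<\dots<k_{m}$ be the integers $k$ with $\alpha(k)\leq\alpha(k-1)-2$, and put
\[
k_{0}=0,\qquad n_{i}=\alpha(k_{i})+k_{i},\qquad \epsilon(i)=n_{i-1}-k_{i}=\alpha(k_{i}-1)-1.
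\]
Then $n=n_{0}>\dots>n_{m}=s$. For $k\leq s$ we have $\alpha(k)+k=n_{i}$, where $i$ is the largest index with $k_{i}\leq k$.

Consider the subring of $R[x]$ and the elements
\[
K(\alpha)=\bigoplus_{a\geq 0}p^{\alpha(v(a))}Rx^{a},\qquad f_{k,b}=p^{(\alpha(k)-v(b))_{+}}z_{k}^{b}\quad(k,b\geq 0).
\]
A finite product $\prod_{k}f_{k,b_{k}}$ is called a \emph{monomial of degree} $\sum b_{k}$. Let $\Gamma^{d}(\alpha)$ be the $R$-span of the monomials of degree at least $d$. We omit $\alpha$ when it is understood. Since $f_{k,b}f_{k,c}\in Rf_{k,b+c}$, we have $\Gamma^{c}\Gamma^{d}\subseteq\Gamma^{c+d}$. We write
\[
\Gamma^{d/d+1}(\alpha)=\Gamma^{d}/\Gamma^{d+1},\qquad
\Gamma^{d/d+1}(\alpha;u)=\Gamma^{d}/\big(\Gamma^{d+1}+(\Gamma^{d}\cap p^{u}K)\big).
\]
The latter groups are the quotients of the induced filtration on $K/p^{u}K$.

For $t\geq 0$ we shall use the ring
\[
L_{t}=\{g\in R[x]\mid g'\in p^{t}R[x]\}=\bigoplus_{b\geq 0}p^{(t-v(b))_{+}}Rx^{b}=\bigoplus_{b\geq 0}p^{(t-v(b))_{+}}Ry^{b}.
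\]
It contains all $p^{t}$-th powers, and $pL_{t}+\psi L_{t}\subseteq L_{t+1}\subseteq L_{t}$. For fixed $k$, the $f_{k,b}$ form a basis of $\psi^{k}L_{\alpha(k)}$, and $K=\sum_{k}\psi^{k}L_{\alpha(k)}$. Hence $\Gamma^{0}=K$ and
\begin{equation}\label{sandwich}
L_{n}\cap(y^{d})\subseteq Rf_{0,d}+\Gamma^{d+1}\subseteq\Gamma^{d}\subseteq(y^{d}).
\end{equation}

The \emph{shift} $\alpha[k]$ and the \emph{truncation} $\alpha|_{t}$ are the $p$-sequences
\[
\alpha[k](l)=\alpha(k+l),\qquad \alpha|_{t}(l)=\min\{\alpha(l),(t-l)_{+}\}.
\]
They satisfy $\psi^{k}\Gamma^{d}(\alpha[k])\subseteq\Gamma^{d}(\alpha)\subseteq\Gamma^{d}(\alpha|_{t})$ and $K(\alpha|_{t})=K(\alpha)+L_{t}$.

\begin{lemma}\label{transfer}
If $b\geq 0$ is divisible by $p^{t}$, then $p^{(n-t)_{+}}y^{b}\,\Gamma^{d}(\alpha|_{t})\subseteq\Gamma^{b+d}(\alpha)$.
\end{lemma}

\begin{proof}
The element $f_{k,c}$ for $\alpha|_{t}$ either equals the one for $\alpha$, or equals $p^{(t-k-v(c))_{+}}z_{k}^{c}$, which lies in $L_{t}\cap(y^{c})$. Also $y^{b}\in L_{t}$. Thus $y^{b}\Gamma^{d}(\alpha|_{t})$ is spanned by products $g\mu$ with $g\in L_{t}\cap(y^{b+c})$ and $\mu\in\Gamma^{d-c}(\alpha)$ for some $c\geq 0$. Now $p^{(n-t)_{+}}g\in L_{n}$, and (\ref{sandwich}) applies.
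\end{proof}

Next comes the periodicity of the filtration (compare \cite{Mac1}).

\begin{lemma}\label{period}
If $p^{n}$ divides $N$, then $\Gamma^{N+d}=y^{N}\Gamma^{d}$ for all $d\geq 0$, and
\[
K=\Gamma^{N}\oplus\bigoplus_{0\leq a<N}p^{\alpha(v(a))}Rx^{a}.
\]
In particular, $\Gamma^{d/d+1}(\alpha)$ and $\Gamma^{d/d+1}(\alpha;u)$ depend only on $d$ modulo $p^{n}$, and
\begin{equation}\label{average}
\sum_{0\leq d<N}\ell\big(\Gamma^{d/d+1}(\alpha;u)\big)=uN.
\end{equation}
\end{lemma}

\begin{proof}
We prove the first assertion by induction on $n$. If $n=0$, then $\Gamma^{d}=(y^{d})$. Let $n>0$. We may take $N=p^{n}$, and then $y^{N}=f_{0,N}$ gives one inclusion. Conversely, consider a monomial $f_{0,b}\,\psi\mu$ with $\mu\in\Gamma^{N+d-b}(\alpha[1])$.

If $b\geq N$, we use $f_{0,b}=y^{N}f_{0,b-N}$. If $0<b<N$, let $t=v(b)<n$. By induction, $\psi\mu\in y^{N-b}\Gamma^{d}(\alpha|_{t})$. So the monomial lies in $y^{N}p^{n-t}\Gamma^{d}(\alpha|_{t})$, which is contained in $y^{N}\Gamma^{d}$ by Lemma \ref{transfer}. If $b=0$, then induction gives $\psi\mu\in z_{1}^{N}\Gamma^{d}$, and $z_{1}^{N}=y^{N}(z_{1}/y)^{N}\in y^{N}L_{n}$.

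In particular, $\Gamma^{N}=y^{N}K$. As $\alpha(v(a))=\alpha(v(a-N))$ for $a\geq N$, division with remainder by $y^{N}$ can be carried out in $K$. This gives the direct sum, and the remaining assertions follow from it.
\end{proof}

Let $\alpha$ be the $p$-sequence of $A$. By Quillen \cite[\S 8, Theorem 4.1]{Qui}, restriction to a splitting field identifies $K_{0}(X)\otimes R$ with the image of $K(\alpha)$ in $R[x]/(y^{\deg A})$. By \cite[Proposition 4.1]{Kar98}, the group $\Gamma^{d}(X)$ is generated over $\Z$ by the monomials $\prod_{k\leq s}f_{k,b_{k}}$ of degree at least $d$. The factors with $k>s$ add nothing, since $z_{k}\in z_{s}\Z[z_{s}]$. After inverting $p$ the filtration becomes the $y$-adic one, so all torsion is $p$-primary. By Lemma \ref{period} we have $K\cap(y^{\deg A})=\Gamma^{\deg A}$. Therefore
\[
\Gamma^{d/d+1}(X)\otimes R=\Gamma^{d/d+1}(\alpha),\qquad \Gamma^{d/d+1}(X)_{\tors}=\Gamma^{d/d+1}(\alpha)_{\tors}
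\]
for $0\leq d<\deg A$, and it suffices to treat $0<d<p^{n}$.

The next two lemmas remove the leading digit of the degree. In both of them $d$ is any positive integer, written as
\[
d=N+\bar d,\qquad N=\delta p^{e},\quad 0<\delta<p,\quad 0\leq\bar d<p^{e}.
\]
By Lemma \ref{transfer} for $\alpha[k]$, the map $\tau_{k}(\xi)=f_{k,N}\,\psi^{k}\xi$ sends $\Gamma^{c}(\alpha[k]|_{e})$ to $\Gamma^{N+c}(\alpha)$ for all $c$. Comparing powers of $p$, we find
\begin{equation}\label{tauf}
\tau_{k}(f_{0,c})=f_{k,N+c}\qquad(0\leq c<p^{e}),
\end{equation}
where $f_{0,c}$ is taken for the sequence $\alpha[k]|_{e}$.

\begin{lemma}\label{generators}
We have $\Gamma^{d}(\alpha)=\Gamma^{d+1}(\alpha)+\sum_{k\geq 0}\tau_{k}\Gamma^{\bar d}(\alpha[k]|_{e})$.
\end{lemma}

\begin{proof}
Take a monomial of degree $d$, and let $k$ be the least index with $b_{k}>0$. We show that it lies in the $k$-th summand. Replacing $\alpha$ by $\alpha[k]$, we may assume that $k=0$. The monomial is then $f_{0,b}\mu$ with $0<b\leq d$ and $\mu\in\Gamma^{d-b}(\alpha)$. If $b\geq N$, we conclude by (\ref{tauf}).

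If $b<N$, then $t=v(b)\leq e$, so $p^{t}$ divides $N-b$. Lemma \ref{period} gives $\mu\in y^{N-b}\Gamma^{\bar d}(\alpha|_{t})$. Hence
\[
f_{0,b}\mu\in f_{0,N}\cdot p^{(\min\{n,e\}-t)_{+}}\Gamma^{\bar d}(\alpha|_{t})\subseteq f_{0,N}\,\Gamma^{\bar d}(\alpha|_{e})
\]
by Lemma \ref{transfer} for $\alpha|_{e}$.
\end{proof}

\begin{lemma}\label{relations}
Let $k\geq 1$, $\beta=\alpha[k]|_{e}$ and $u=(\alpha(k-1)-1-\max\{\alpha(k),e\})_{+}$. If $\xi\in\Gamma^{\bar d}(\beta)\cap p^{u}K(\beta)$, then
\[
\tau_{k}\xi\equiv c\,f_{k-1,d}\pmod{\Gamma^{d+1}(\alpha)}
\]
for some $c\in R$. If $d>1$, then $c\in pR$.
\end{lemma}

\begin{proof}
Replacing $\alpha$ by $\alpha[k-1]$, we may assume that $k=1$. Put $a=(n-1-e)_{+}$. Since $(\alpha(1)-e)_{+}+u\geq a$, we can write
\[
\tau_{1}\xi=p^{a}\psi(y^{N}\xi_{0})\quad\text{with}\quad\xi_{0}\in K(\beta)\cap(y^{\bar d}).
\]
Write $\xi_{0}=\xi_{1}+\xi_{2}$ with $\xi_{1}\in K(\alpha[1])$ and $\xi_{2}\in L_{e}$. Then $p^{a}\psi(y^{N}\xi_{2})\in p^{a}L_{e+1}\subseteq L_{n}$.

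For $\xi_{1}$ we use, as in \cite[Lemma 4.8]{Kar98}, that $z_{1}\equiv y^{p}$ modulo $p$ implies $z_{1}^{N}\equiv y^{pN}$ modulo $p^{e+1}$. Since $p^{a}y^{pN}=f_{0,pN}$ and $pN\geq p^{e+1}>d$, we get
\[
p^{a}\psi(y^{N}\xi_{1})\in f_{0,pN}K(\alpha)+p^{n}R[x]\subseteq\Gamma^{d+1}(\alpha)+L_{n}.
\]
Thus $\tau_{1}\xi\in(L_{n}+\Gamma^{d+1})\cap(y^{d})$, and (\ref{sandwich}) gives the congruence.

As $z_{1}\equiv py$ modulo $(y^{2})$, the coefficient of $y^{d}$ in $\tau_{1}\xi$ is divisible by $p^{a+d}$. Hence
\[
v(c)\geq a+d-(n-v(d))_{+}\geq d-1-e+v(d).
\]
This equals $d-1$ if $d=p^{e}$. Otherwise it is positive, because $d\geq p^{e}+1\geq e+2$.
\end{proof}

From now on let $0<d<p^{n}$, and write
\[
d=\sum_{j=1}^{r}\delta_{j}p^{e_{j}},\qquad 0<\delta_{j}<p,\qquad n=e_{0}>e_{1}>\dots>e_{r}=v(d).
\]
Let $d_{j}$ be the remainder of $d$ modulo $p^{e_{j}}$, so that $d_{0}=d$ and $d_{r}=0$. For $1\leq i\leq m$ and $1\leq j\leq r$, we define
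\begin{align*}
u_{ij}&=\big(\min\{\epsilon(i),\,e_{j-1}-k_{i}\}-\max\{\alpha(k_{i}),\,e_{j}\}\big)_{+},\\
G_{ij}&=\Gamma^{d_{j}/d_{j}+1}\big(\alpha[k_{i}]|_{e_{j}};\,u_{ij}\big),
\end{align*}
and we put $g_{0}=f_{0,d}$ and $g_{ij}=f_{0,d-d_{j-1}}f_{k_{i},d_{j-1}}$. The coefficients of $y^{d}$ in $g_{0}$ and $g_{ij}$ are $p^{w_{0}}$ and $p^{w_{ij}}$, where
\[
w_{0}=n-v(d),\qquad w_{ij}=n-e_{j-1}+(\alpha(k_{i})-v(d))_{+}+k_{i}d_{j-1}.
\]
The coefficients of $y^{d}$ in the elements of $\Gamma^{d}$ form the ideal $p^{w(d)}R$, where
\[
w(d)=\min\Big\{\sum_{k\leq s}\big((\alpha(k)-v(b_{k}))_{+}+kb_{k}\big)\ \Big|\ b_{0}+\dots+b_{s}=d,\ b_{k}\geq 0\Big\}.
\]

\begin{theorem}\label{main}
Let $A$ be a central simple algebra of $p$-power degree and index $p^{n}$, let $0<d<p^{n}$, and put $M=\Gamma^{d/d+1}(\SB(A))\otimes R$.
\begin{enumerate}
\item[(i)] The group $M/Rg_{0}$ has a filtration whose successive quotients are the groups $G_{ij}$. If $u_{ij}>0$, then $g_{ij}$ lies in the corresponding term of the filtration and maps to the class of $f_{0,d_{j}}$ in $G_{ij}$.
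\item[(ii)] We have
\[
|\Gamma^{d/d+1}(\SB(A))_{\tors}|=p^{w(d)+v(d)-n}\prod_{i,j}|G_{ij}|.
\]
\item[(iii)] The number of cyclic factors of this torsion subgroup is $\sum\ell(G_{ij}/pG_{ij})$, where the sum is over the pairs $(i,j)$ with $d_{j-1}\neq 1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove these statements for $M=\Gamma^{d/d+1}(\alpha)$, where $\alpha$ is any $p$-sequence.

\smallskip
\emph{Step 1: the filtration.} For $0\leq j\leq r$ put $\alpha_{j}=\alpha|_{e_{j}}$. By Lemma \ref{transfer}, multiplication by $p^{n-e_{j}}y^{d-d_{j}}$ induces a map
\[
\pi_{j}\colon\Gamma^{d_{j}/d_{j}+1}(\alpha_{j})\to M.
\]
Let $M_{j}$ be its image. Then $M_{0}=M$ and $M_{r}=Rg_{0}$.

Fix $j\geq 1$, and consider the maps $\tau_{k}$ for the sequence $\alpha_{j-1}$ and the degree $d_{j-1}=\delta_{j}p^{e_{j}}+d_{j}$. Let $M_{j,k}$ be the sum of the images of $\pi_{j-1}\tau_{l}$ for $l\leq k$. Since $\pi_{j-1}\tau_{0}=\pi_{j}$, Lemma \ref{generators} gives
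\[
M_{j}=M_{j,0}\subseteq M_{j,1}\subseteq\cdots,\qquad\bigcup_{k}M_{j,k}=M_{j-1}.
\]
By (\ref{tauf}) we have $\pi_{j-1}(f_{k-1,d_{j-1}})\in M_{j,k-1}$. Hence Lemma \ref{relations} gives a surjection
\begin{equation}\label{surj}
\Gamma^{d_{j}/d_{j}+1}\big(\alpha_{j-1}[k]|_{e_{j}};u\big)\twoheadrightarrow M_{j,k}/M_{j,k-1}
\end{equation}
for $k\geq 1$, where $u=(\alpha_{j-1}(k-1)-1-\max\{\alpha_{j-1}(k),e_{j}\})_{+}$.

If $\alpha(k)\geq e_{j-1}-k$, then $u=0$, and if moreover $k=k_{i}$, then $u_{ij}=0$. If $\alpha(k)<e_{j-1}-k$, then $\alpha_{j-1}[k]=\alpha[k]$ and
\[
u=\big(\min\{\alpha(k-1)-1,\,e_{j-1}-k\}-\max\{\alpha(k),e_{j}\}\big)_{+}.
\]
In both cases the source of (\ref{surj}) is $G_{ij}$ for $k=k_{i}$, and it is zero for all other $k$. If $u_{ij}>0$, then $\pi_{j-1}\tau_{k_{i}}(f_{0,d_{j}})=g_{ij}$ by (\ref{tauf}). Setting $q(d)=\ell(M/Rg_{0})$, we have shown that
\begin{equation}\label{upper}
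q(d)\leq\sum_{i,j}\ell(G_{ij}).
\end{equation}

\smallskip
\emph{Step 2: the count.} We show that the two sides of (\ref{upper}) have the same sum over $0<d<p^{n}$. Then all maps (\ref{surj}) are bijective, which proves (i). Put
\[
\Sigma=\{(i,\sigma)\mid 1\leq i\leq m,\ n_{i}<\sigma\leq n_{i-1}\}.
\]

By (\ref{sandwich}), we have $M/Rg_{0}\simeq(\Gamma^{d}+L_{n})/(\Gamma^{d+1}+L_{n})$. Also $\Gamma^{1}+L_{n}=K$. Apply Lemma \ref{period} to $\alpha$ and to the $p$-sequence $((n-k)_{+})_{k}$, whose ring is $L_{n}$. This gives
\[
\sum_{0<d<p^{n}}q(d)=\ell\big(K/(L_{n}+\Gamma^{p^{n}})\big)=\sum_{0<a<p^{n}}\big(n-v(a)-\alpha(v(a))\big).
\]
For $0\leq t<n$ we have $t+\alpha(t)=\max\{t,n_{l}\}$, where $l$ is the largest index with $k_{l}\leq t$. So $n-t-\alpha(t)$ is the number of $(i,\sigma)\in\Sigma$ with $k_{i}\leq t<\sigma$. It follows that
\begin{equation}\label{total}
\sum_{0<d<p^{n}}q(d)=\sum_{(i,\sigma)\in\Sigma}\big(p^{n-k_{i}}-p^{n-\sigma}\big).
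\end{equation}

For the right side of (\ref{upper}), fix $i$, $j$ and the first $j$ terms of the expansion of $d$. Then $u_{ij}$ is fixed, while $d_{j}$ runs from $0$ to $p^{e_{j}}-1$. By (\ref{average}), the sum is unchanged if each $\ell(G_{ij})$ is replaced by $u_{ij}$. Now $u_{ij}$ is the number of $\sigma$ with $(i,\sigma)\in\Sigma$ and $e_{j}+k_{i}<\sigma\leq e_{j-1}$. Therefore
\begin{equation}\label{gaps}
\sum_{i,j}u_{ij}=\#\{(i,\sigma)\in\Sigma\mid 0<(d\bmod p^{\sigma})<p^{\sigma-k_{i}}\}.
\end{equation}
A given $(i,\sigma)$ is counted in (\ref{gaps}) for exactly $p^{n-\sigma}(p^{\sigma-k_{i}}-1)$ values of $d$. So the sum agrees with (\ref{total}).

\smallskip
\emph{Step 3: the torsion.} As $M/Rg_{0}$ is finite, $M_{\tors}$ is the kernel of the map $M\to R$ given by the coefficient of $y^{d}$. Hence, for any submodule $M'\ni g_{0}$ with image $p^{w'}R$,
\begin{equation}\label{torsion}
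\ell(M'_{\tors})=\ell(M'/Rg_{0})-(w_{0}-w').
\end{equation}
Taking $M'=M$ proves (ii).

For $d=1$ we have $G_{i1}=\Z/p^{n_{i-1}-n_{i}}$ and $w(1)=s$. So (ii) shows that $\Gamma^{1/2}$ is free of rank one for every $p$-sequence. In general, $d_{j-1}=1$ can only occur for $j=r$, and then $M_{r-1}$ is cyclic.

Let $B\subseteq B'$ be a step of the filtration with quotient $G_{ij}$ and $d_{j-1}>1$. We claim that $B\cap pB'=pB$. Indeed, suppose that $p\,\pi_{j-1}\tau_{k_{i}}\xi\in B$. Since (\ref{surj}) is bijective, $p\xi$ vanishes in $G_{ij}$. Then $\pi_{j-1}\tau_{k_{i}}(p\xi)\in pB$ by the last assertion of Lemma \ref{relations}. This proves the claim, and therefore
\[
\ell(B'/pB')=\ell(B/pB)+\ell(G_{ij}/pG_{ij}).
\]
Adding over these steps, starting from the cyclic module $M_{r}$ or $M_{r-1}$, we see that the sum in (iii) equals $\ell(M/pM)-1$. As $M$ has rank one, this proves (iii).
\end{proof}

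\section{Finite coefficients and explicit formulas for the torsion}\label{seccoeff}

We now evaluate the terms of Theorem \ref{main}. In the next two propositions, $\alpha$ is any $p$-sequence and $d\geq 0$. We keep the notation $q(d)=\ell(\Gamma^{d/d+1}(\alpha)/Rf_{0,d})$.

We need a weighted form of Bhargava's $p$-orderings \cite{Bh}. Choose nonnegative integers $a_{0},a_{1},\dots$ successively, so that $a_{d}$ minimizes
\[
\alpha(v(a))+v(P_{d}(a)),\qquad\text{where } P_{d}(T)=\prod_{l<d}(T-a_{l}),
\]
over all integers $a\geq 0$. Let $\omega(d)$ be this minimum.

\begin{proposition}\label{coeff}
Let $G=\Gamma^{d/d+1}(\alpha;u)$ and $\eta=(n-\max\{s,v(d)\})_{+}$.
\begin{enumerate}
\item[(i)] The class of $f_{0,d}$ in $G$ has order at least $p^{u-\eta}$. If $\eta=0$, then this class generates $G$, and $G\simeq\Z/p^{u}$.
\item[(ii)] If $u\geq n-s$, then $\ell(G)=u+q(d)+\omega(d)-v(d!)-(n-v(d))_{+}$.
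\end{enumerate}
\end{proposition}

\begin{proof}
(i) As $\alpha(k)+k\geq s$ for all $k$, we have $K\subseteq L_{s}$. So the coefficient of $y^{d}$, divided by $p^{(s-v(d))_{+}}$, defines a map $K/(\Gamma^{d+1}+p^{u}K)\to\Z/p^{u}$. It sends $f_{0,d}$ to $p^{\eta}$. If $\eta=0$, then $K=L_{n}$ or $p^{n}$ divides $d$. In these cases $f_{0,d}$ generates $\Gamma^{d/d+1}(\alpha)$, by (\ref{sandwich}) or by Lemma \ref{period}.

(ii) Put $K^{d}=K\cap(y^{d})$ and $E_{d}=K^{d}/\Gamma^{d}$. Since $p^{n-s}K\subseteq L_{n}$, the group $E_{d}$ is killed by $p^{n-s}$. It is the torsion subgroup of the finitely generated module $K/\Gamma^{d}$, which has rank $d$. Thus $\ell(K/(\Gamma^{d}+p^{u}K))=ud+\ell(E_{d})$, and
\[
\ell(G)=u+\ell(E_{d+1})-\ell(E_{d}).
\]
Let $p^{\bar w}R$ be the ideal of the coefficients of $y^{d}$ in $K^{d}$. Computing the length of $K^{d}/(Rf_{0,d}+\Gamma^{d+1})$ in two ways, we get
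\[
\ell(E_{d})+q(d)=\ell(E_{d+1})+(n-v(d))_{+}-\bar w.
\]

It remains to prove that $\bar w=\omega(d)-v(d!)$. For $g=\sum c_{a}x^{a}$, put $\langle g,P\rangle=\sum c_{a}P(a)$. Then $g\in(y^{d})$ if and only if $\langle g,P_{l}\rangle=0$ for all $l<d$, and in that case the coefficient of $y^{d}$ is $\langle g,P_{d}\rangle/d!$. For $g\in K$ we have $v(\langle g,P_{d}\rangle)\geq\omega(d)$. On the other hand, the matrix
\[
\big(p^{\alpha(v(a_{j}))-\omega(l)}P_{l}(a_{j})\big)_{0\leq l,j\leq d}
\]
is triangular, with entries in $R$ and units on the diagonal. Hence some $g\in K^{d}$ satisfies $\langle g,P_{d}\rangle=p^{\omega(d)}$.
\end{proof}

Put $\rho_{\alpha}(d)=\ell(\Gamma^{d/d+1}(\alpha;1))$. This function has period $p^{n}$. If $m=0$, it is identically $1$ by Proposition \ref{coeff}(i). The following recursion determines it in all other cases.

\begin{proposition}\label{modp}
Let $m\geq 1$, $k=k_{1}$ and $0\leq d<p^{n}$. Put $\chi(d)=1$ if $d>0$ and either $d\not\equiv 1\pmod{p^{k}}$ or $d=p^{n}-p^{k}+1$. Put $\chi(d)=0$ otherwise. Then
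\[
\rho_{\alpha}(d)=\begin{cases}\chi(d)+\rho_{\alpha[k]}(d)&\text{if }d<p^{n-k},\\ \chi(d)&\text{if }d\geq p^{n-k}.\end{cases}
\]
\end{proposition}

\begin{proof}
By (\ref{average}), both sides have sum $p^{n}$ over $0\leq d<p^{n}$. Both equal $1$ for $d=0$. So it suffices to prove the inequality $\leq$ for $d>0$.

Put $Z^{d}=pK+\Gamma^{d+1}$, and note that $Z^{d}\Gamma^{c}\subseteq Z^{d+c}$. For $0<b<p^{n}$, the polynomial $p^{-n}f_{0,b}'$ is a unit times $y^{b-1}$. Expanding in the basis $f_{0,b}$ of $L_{n}$, we obtain the following fact for $0<d<p^{n}$.
\begin{enumerate}
\item[$(*)$] If $g\in L_{n}\cap(y)$ and $p^{-n}g'\equiv\gamma y^{d-1}$ modulo $(p,y^{d})$ with $\gamma\in R$, then $g$ is congruent modulo $Z^{d}$ to a unit times $\gamma f_{0,d}$.
\end{enumerate}

We first claim that
\begin{equation}\label{absorb}
f_{0,b}f_{l,c}\in Rf_{0,b+c}+Z^{b+c}\qquad(b,c>0,\ b+c<p^{n}).
\end{equation}
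Let $t=v(b)<n$. If $t\leq l+\alpha(l)$, then $f_{l,c}\in L_{t}$, so the product is in $L_{n}$ and (\ref{sandwich}) applies. Suppose that $t>l+\alpha(l)$. Then $z_{l}^{b/p^{l}}\in K$. So the product is congruent modulo $pK$ to
\[
g=p^{n-t}hf_{l,c},\qquad\text{where } h=y^{b}-z_{l}^{b/p^{l}}.
\]
We have $p^{-n}g'=p^{-t}h'f_{l,c}+p^{-t}hf_{l,c}'$. The second term is divisible by $p$, because $p^{t-l+1}$ divides $h$ and $p^{l}$ divides $f_{l,c}'$. The first term is integral, and modulo $p$ it is divisible by $y^{b-p^{l}}\cdot y^{cp^{l}}$. As $b+(c-1)p^{l}\geq b+c-1$, the claim follows from $(*)$.

For $l<k$ we have $f_{l,b}\in L_{n}$. Hence, by (\ref{sandwich}) and (\ref{absorb}), a monomial of degree $d$ lies in $Rf_{0,d}+Z^{d}$ unless it lies in $\psi^{k}\Gamma^{d}(\alpha[k])$. The image of the latter module in $\Gamma^{d/d+1}(\alpha;1)$ has length at most $\rho_{\alpha[k]}(d)$. If $d\geq p^{n-k}$, then Lemma \ref{period} gives
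\[
\psi^{k}\Gamma^{d}(\alpha[k])\subseteq z_{k}^{p^{n-k}}\Gamma^{d-p^{n-k}}(\alpha).
\]
Since $z_{k}^{p^{n-k}}\in L_{n}$, this too is contained in $Rf_{0,d}+Z^{d}$.

It remains to show that $f_{0,d}\in Z^{d}$ when $\chi(d)=0$. In that case $d=(c-1)p^{k}+1$ with $0<c<p^{n-k}$. The element $g=p^{n-k-v(c)}z_{k}^{c}$ lies in $pK$, because $n-k$ exceeds both $\alpha(k)$ and $v(c)$. Modulo $p$, the polynomial $p^{-n}g'$ is a unit times $x^{p^{k}-1}y^{d-1}$. We conclude by $(*)$.
\end{proof}

We return to the notation of Theorem \ref{main}, and write $\mathcal T_{d}=\Gamma^{d/d+1}(X)_{\tors}$. For the group $G_{ij}$, the number $\eta$ of Proposition \ref{coeff} is
\[
\eta_{ij}=\big(\min\{\alpha(k_{i}),e_{j}\}-\max\{s-k_{i},v(d)\}\big)_{+}.
\]
It vanishes if $i=m$ or $j=r$.

\begin{corollary}\label{lower}
For every nonempty set $S$ of pairs $(i,j)$,
\[
\log_{p}|\mathcal T_{d}|\geq\sum_{(i,j)\in S}(u_{ij}-\eta_{ij})_{+}-\max_{(i,j)\in S}(w_{0}-w_{ij})_{+}.
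\]
\end{corollary}

\begin{proof}
Let $M'$ be generated by $g_{0}$ and the $g_{ij}$ with $(i,j)\in S$. By Theorem \ref{main}(i) and Proposition \ref{coeff}(i), the length of $M'/Rg_{0}$ is at least the displayed sum. Now apply (\ref{torsion}).
\end{proof}

\begin{remark}
Baek's theorem states that $|\mathcal T_{d}|\geq p^{\lambda(i,d)}$ for $1<d<p^{\epsilon(i)}$, where
\[
\lambda(i,d)=\epsilon(i)+v(d)-e_{1}-\max\{n-dk_{i},\,\alpha(k_{i}),\,v(d)\}.
\]
It follows from the case $S=\{(i,1)\}$. Indeed, with $a=\max\{\alpha(k_{i}),v(d)\}$ we have $u_{i1}-\eta_{i1}\geq\epsilon(i)+v(d)-e_{1}-a$ and $w_{0}-w_{i1}=n-dk_{i}-a$.
\end{remark}

Put $\nu(e)=\min_{k}\big(k+\max\{\alpha(k),e\}\big)$ and
\[
\Lambda(d)=w(d)+v(d)-n+\sum_{j=1}^{r}\big(e_{j-1}-\nu(e_{j})\big)_{+}.
\]
For a pair with $u_{ij}>0$, let $l$ be the largest index such that $1\leq l<i$ and $u_{lj}>0$, and put $(g_{ij}^{-},w_{ij}^{-})=(g_{lj},w_{lj})$. If there is no such $l$, put $(g_{ij}^{-},w_{ij}^{-})=(g_{0},w_{0})$.

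\begin{corollary}\label{closed}
Let $m\geq 1$ and $0<d<p^{n}$.
\begin{enumerate}
\item[(i)] Assume that $m=1$, or $d=\delta p^{e}$ with $0<\delta<p$, or $p^{\alpha(k_{1})}$ divides $d$, or $d<p^{s-k_{m-1}+1}$. Then $|\mathcal T_{d}|=p^{\Lambda(d)}$. Moreover, $\Gamma^{d/d+1}(X)\otimes R$ is generated by $g_{0}$ and the $g_{ij}$ with $u_{ij}>0$, with defining relations
\[
p^{u_{ij}}g_{ij}=p^{u_{ij}+w_{ij}-w_{ij}^{-}}\,g_{ij}^{-}.
\]
In particular, this applies to all $d\leq p^{2}$, and $(\ref{onedigit})$ holds.
\item[(ii)] For $D\leq p^{n}$ we have $\prod_{0<d<D}|\mathcal T_{d}|\geq\prod_{0<d<D}p^{\Lambda(d)}$. Equality holds if $D$ has only one nonzero digit in base $p$.
\item[(iii)] The absolute value of $\log_{p}|\mathcal T_{d}|-\Lambda(d)$ is bounded in terms of $p$ and $d$, independently of $A$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $(i,\sigma)\in\Sigma$, the least $k$ with $k+\alpha(k)<\sigma$ is $k_{i}$. So $\sigma>\nu(e)$ if and only if $\sigma>e+k_{i}$. Since $\nu(e)\geq s$, we get
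\begin{equation}\label{sumu}
\sum_{i}u_{ij}=(e_{j-1}-\nu(e_{j}))_{+}.
\end{equation}
Thus Theorem \ref{main}(ii) reads
\begin{equation}\label{defect}
\log_{p}|\mathcal T_{d}|=\Lambda(d)+\sum_{i,j}\big(\ell(G_{ij})-u_{ij}\big).
\end{equation}

(i) Each of the assumptions forces all $\eta_{ij}$ to vanish. So $G_{ij}\simeq\Z/p^{u_{ij}}$, and it is generated by $g_{ij}$ when $u_{ij}>0$. This gives the order and the generators.

Apply Lemma \ref{relations} as in Step 1 of the proof of the theorem, with $\xi=p^{u}f_{0,d_{j}}$. Do this first for $k=k_{i}$, and then for the preceding values of $k$ as long as $u=0$. We find $p^{u_{ij}}g_{ij}\in Rg_{ij}^{-}$, and the coefficients of $y^{d}$ determine the multiplier. The module defined by these relations maps onto $M$. The map is injective on $Rg_{0}$, and the quotient by $Rg_{0}$ has length at most $\sum u_{ij}=q(d)$. Hence the map is bijective.

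For $d=\delta p^{e}$, Lemma \ref{generators} shows that the $f_{k,d}$ generate $M$. So $w(d)+e=\min_{k}(dk+\max\{\alpha(k),e\})$, which gives (\ref{onedigit}).

(ii) Fix $i$, $j$ and the first $j$ terms of the expansion of $d$, and put $\beta=\alpha[k_{i}]|_{e_{j}}$. The condition $d<D$ becomes $d_{j}<D'$ for some $0\leq D'\leq p^{e_{j}}$. The corresponding lengths $\ell(G_{ij})$ add up to the length of $K(\beta)/(\Gamma^{D'}(\beta)+p^{u_{ij}}K(\beta))$. This is at least $u_{ij}D'$, since $K(\beta)/\Gamma^{D'}(\beta)$ has rank $D'$. If $D$ has one nonzero digit, then $D'$ is $0$ or $p^{e_{j}}$, and equality holds by (\ref{average}).

(iii) Only the pairs with $\eta_{ij}>0$ contribute to the sum in (\ref{defect}). They satisfy $s-e_{j}<k_{i}\leq s$, so their number is bounded in terms of $d$. There are finitely many $p$-sequences $\beta$ with $\beta(0)\leq e_{j}$. For each of them, $\ell(\Gamma^{d_{j}/d_{j}+1}(\beta;u))-u$ is constant for large $u$ by Proposition \ref{coeff}(ii).
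\end{proof}

\begin{corollary}\label{nonzero}
Let $m\geq 1$ and $0<d<p^{n}$.
\begin{enumerate}
\item[(i)] If $\mathcal T_{d}\neq 0$, then $e_{j-1}>\nu(e_{j})$ for some $j$. The converse holds if $d\not\equiv 1\pmod p$. For such $d$, the number of cyclic factors of $\mathcal T_{d}$ is at least the number of pairs with $u_{ij}>0$.
\item[(ii)] Let $d^{*}=p^{n}-p^{s+1}+p^{\alpha(k_{m})+1}-1$. Then $\mathcal T_{d}=0$ for $d>d^{*}$. Moreover, $\mathcal T_{d^{*}}\neq 0$ if $p$ is odd or $\alpha(k_{m})>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The first assertion follows from (\ref{sumu}) and Theorem \ref{main}(iii). If $d\not\equiv 1\pmod p$, then the same holds for every $d_{j}$. By Proposition \ref{modp}, we then have $\rho_{\beta}(d_{j})\geq 1$ for every $p$-sequence $\beta$. So $G_{ij}\neq 0$ whenever $u_{ij}>0$, and Theorem \ref{main}(iii) applies again.

(ii) If $(i,\sigma)$ is counted in (\ref{gaps}), then $d\leq p^{n}-p^{\sigma}+p^{\sigma-k_{i}}-1$. This bound equals $d^{*}$ for $(i,\sigma)=(m,s+1)$. It is smaller for $\sigma\geq s+2$, since then $p^{\sigma}-p^{\sigma-k_{i}}\geq p^{s+1}$. So all $u_{ij}$ vanish for $d>d^{*}$. For $d=d^{*}$, we have $u_{mj}>0$ for the index $j$ with $d_{j-1}=p^{\alpha(k_{m})+1}-1$. Then $G_{mj}\neq 0$ because $\eta_{mj}=0$, and $d_{j-1}\neq 1$ under the stated assumption.
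\end{proof}

\begin{example}
Let $p$ be odd.

$(i)$ Let $\alpha=(2m,2m-2,\dots,2,0)$ and $d=2$. Then $u_{i1}=1$ and $w_{i1}=w_{0}$ for all $i$. Hence $\mathcal T_{2}\simeq(\Z/p)^{m}$, while $\lambda(i,2)=1$ for all $i$.

$(ii)$ The equality $|\mathcal T_{d}|=p^{\Lambda(d)}$ can fail in either direction. Let $\alpha=(4,2,0)$, and let $d$ be $p^{2}+2$ or $p^{2}+p+1$. In both degrees $u_{11}=1$, and the other $u_{ij}$ vanish. Proposition \ref{modp} gives $\rho_{(2,0)}(2)=2$ and $\rho_{(2,0)}(p+1)=0$. As $\mathcal T_{d}$ embeds in $M/Rg_{0}=G_{11}$, Theorem \ref{main}(iii) shows that
\[
\mathcal T_{p^{2}+2}\simeq(\Z/p)^{2},\qquad\mathcal T_{p^{2}+p+1}=0.
\]
By (\ref{defect}), we have $\Lambda(d)=1$ in both degrees.
\end{example}

\begin{remark}\label{remaining}
For the sequence $\alpha[k_{i}]|_{e_{j}}$, the difference $n-s$ of Proposition \ref{coeff}(ii) is
\[
h_{ij}=(\min\{\alpha(k_{i}),e_{j}\}-s+k_{i})_{+}.
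\]
The two propositions give $|G_{ij}|$ if $\eta_{ij}=0$ or $u_{ij}\leq 1$. If $u_{ij}\geq h_{ij}$, they reduce it to a number $q(d_{j})$ for a sequence of smaller index, to which Theorem \ref{main}(i) applies in turn. Now $h_{ij}\leq(e_{j}-1)_{+}$, $h_{ij}\leq n_{i}-s$ and $u_{ij}\leq n_{i-1}-n_{i}$. So, beyond Corollary \ref{closed}(i), these formulas compute $|\mathcal T_{d}|$ in the following cases:
\begin{itemize}
\item for all $A$, if $d\leq p^{4}$;
\item for all $d$, if $\ind(A)/\exp(A)\leq p^{4}$;
\item for all $d$, if $\alpha$ drops by exactly $2$ at each of $k_{1},\dots,k_{m-1}$.
\end{itemize}
We have no closed expression for $|G_{ij}|$ when $\eta_{ij}>0$ and $2\leq u_{ij}<h_{ij}$. Such terms do occur. In fact, any group $\Gamma^{c/c+1}(\beta;u)$ with $u\geq 1$ and $0\leq c<p^{\beta(0)}$ is the group $G_{11}$ for $\alpha=(\beta(0)+u+1,\beta(0),\beta(1),\dots)$ and $d=p^{\beta(0)}+c$.
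\end{remark}

\section{Torsion in the Chow groups}\label{secchow}

Let $T^{d}(X)\supseteq\Gamma^{d}(X)$ be the topological filtration on $K_{0}(X)$. By the Riemann-Roch theorem without denominators \cite[Example 15.3.6]{Fu}, the kernel of the natural surjection $\CH^{d}(X)\to T^{d/d+1}(X)$ is killed by $(d-1)!$. Moreover, $\gamma_{d}(\xi)\equiv\pm(d-1)!\,\xi$ modulo $T^{d+1}(X)$ for $\xi\in T^{d}(X)$ and $d\geq 1$ (see also \cite[\S 2]{Kar98}).

Let $\bar X$ be a generic variety associated to $A$ in the sense of \cite[Definition 3.12]{Kar98}. It is the Severi-Brauer variety of a division algebra with the same $p$-sequence as $A$, and its gamma and topological filtrations coincide \cite[Theorem 3.7]{Kar98}.

\begin{corollary}
Let $A$ be a central simple algebra of $p$-power degree, let $X=\SB(A)$, and let $0<d<\ind(A)$.
\begin{enumerate}
\item[(i)] The group $\CH^{d}(\bar X)_{\tors}$ maps onto $T^{d/d+1}(\bar X)_{\tors}=\mathcal T_{d}$.
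\item[(ii)] If $d\leq p$, then $\CH^{d}(X)_{\tors}$ is a quotient of $\mathcal T_{d}$, and $\CH^{d}(\bar X)_{\tors}\simeq\mathcal T_{d}$. In particular, for $d<p$ the order of $\CH^{d}(X)_{\tors}$ divides
\[
\frac{1}{\exp(A)}\,\min_{k\geq 0}\ p^{dk}\ind(A^{\otimes p^{k}}),
\]
and equality holds for $\bar X$.
\end{enumerate}
\end{corollary}

\begin{proof}
A surjection with torsion kernel is surjective on torsion subgroups. This proves (i).

If $d\leq p$, then $(d-1)!$ is a unit of $R$. Hence $\CH^{d}(X)\otimes R\simeq T^{d/d+1}(X)\otimes R$, and $\Gamma^{d/d+1}(X)\otimes R$ maps onto this module. The kernel is torsion, as both modules have rank one, and it is zero for $\bar X$. The torsion of $\CH^{d}(X)$ is killed by $\ind(A)$, so it is unchanged by tensoring with $R$. The last assertion is (\ref{onedigit}) with $e=0$, which also holds for $m=0$ by Theorem \ref{main}(iii).
\end{proof}

By part (i), Corollaries \ref{lower} and \ref{nonzero} produce torsion in $\CH^{d}(\bar X)$, which strengthens \cite[Corollary 3.1]{Baek}. By part (ii), the order and the exponent of the group $\mathcal T_{d}$ described in Corollary \ref{closed}(i) are the optimal bounds in codimension $d\leq p$ for algebras with a given $p$-sequence. In contrast to \cite[Corollary 4.1]{Baek}, no hypothesis on the reduced sequence is needed.

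\end{document}
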